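\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Gd}{{\Gamma^{\diamondsuit}}}
\newcommand{\Gs}{{\Gamma^{\sharp}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}

\title{\bf A Short Proof that Optimal Fire Barriers\\ Are Nowhere Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

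\begin{abstract}
A fire spreads in the plane with unit speed, and is confined by walls built at
a bounded rate. Bressan and Chiri proved that a barrier which minimizes the
burned area plus a construction cost is nowhere dense. This note gives a short,
self-contained proof of their theorem. It rests on one estimate: inside a
suitable disc, the delay caused by the walls is at most half the time needed to
build those among them which the fire has already touched. No analysis of
optimal trajectories or of the minimum time function is required. When the
construction cost is positive, the same argument gives a uniform lower bound on
the density of an optimal barrier, and shows that its closure has finite length.
\end{abstract}

\section{Introduction}
\label{s:1}

This note deals with Bressan's model of fire confinement \cite{B}. A fire
advances with unit speed in every direction, while a controller builds walls to
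stop it. Only a limited length of wall can be built per unit time, and each piece
must be ready when the fire arrives. As in \cite{BC}, the region burning at time
$t=0$ satisfies
\begin{itemize}
\item[\textbf{(A1)}] \emph{$R_0\subset\R^2$ is a nonempty, bounded, connected
open set whose boundary is Lipschitz.}
\end{itemize}

We write $B(x,r)$ for the open disc with center $x$ and radius $r$, $m_1$ for
the one-dimensional Hausdorff measure, and $m_2$ for the Lebesgue outer measure
in the plane. A \emph{path} is a Lipschitz map from a compact interval into
$\R^2$. It \emph{avoids} a set if its image is disjoint from that set.

\begin{definition}\label{d:bar}
A set $\Gamma\subset\R^2$ is a \textbf{barrier} if $m_1(\Gamma)<\infty$ and
$\Gamma=\bigcup_i\Gamma_i$, where the \textbf{components} $\Gamma_i$ are
countably many pairwise disjoint, compact, connected, rectifiable sets.
\end{definition}

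The regions burned within time $t$ and over all times are
\[
\begin{aligned}
R^\Gamma(t)&\doteq\bigl\{x\,;\ \text{some path of length $\le t$ joins $R_0$ to
$x$ and avoids $\Gamma$}\bigr\},\\
R^\Gamma_\infty&\doteq\bigcup_{t>0}R^\Gamma(t).
\end{aligned}
\]

\begin{definition}\label{d:adm}
Let $\sigma>1$ be the construction speed. A barrier $\Gamma$ is
\textbf{admissible} if
\begin{equation}\label{adm}
m_1\bigl(\Gamma\cap\ov{R^\Gamma(t)}\bigr)\le\sigma t\qquad\text{for all }t\ge0.
\end{equation}
\end{definition}

\noindent\textbf{(OP) Optimization Problem.} For a given $c_0\ge0$, minimize
\begin{equation}\label{cost}
\J(\Gamma)\doteq m_2(R^\Gamma_\infty)+c_0\,m_1(\Gamma)
\end{equation}
over all admissible barriers. A minimizer with finite cost is called
\emph{optimal}.
\medskip

The fire can be confined to a bounded set when $\sigma>2$ \cite{B}. This
threshold is conjectured to be sharp; see \cite{BT,S} for recent lower bounds.
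Existence theorems for optimal strategies are due to Bressan and De~Lellis
\cite{BDL} and to De~Lellis and Robyr \cite{DLR}. They give much less regularity
than is assumed in the known necessary conditions for optimality \cite{B,BW3}.
In particular, they leave open the possibility that small walls are scattered
densely over an open set. This was ruled out by Bressan and Chiri \cite{BC},
and our purpose is to give a simpler proof of their result.

Call a component $\Gamma_i$ \emph{idle} if it is a single point, or if $c_0=0$
and $\Gamma_i\cap\ov{R^\Gamma_\infty}=\emptyset$. We denote by $\Gs$ the union
of all the other components.

\begin{theorem}[Bressan--Chiri]\label{t:1}
Let $\sigma>1$ and $c_0\ge0$. Apart from its idle components, every optimal
barrier $\Gamma$ for \textup{\textbf{(OP)}} is nowhere dense. That is, the
closure of $\Gs$ has empty interior.
\end{theorem}

\begin{remark}\label{r:idle}
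Idle components must be disregarded in any statement of this kind. Adding a
countable dense set of points to an optimal barrier increases neither lengths
nor burned sets, and so produces another optimal barrier. When $c_0=0$, walls
outside $\ov{R^\Gamma_\infty}$ can likewise be added for free. The same
convention is implicit in \cite[Section~6]{BC}, where walls never touched by the
fire are discarded, and a barrier which is dense in an open set is taken to
have positive length there.
\end{remark}

If walls have a positive cost, the proof yields more.

\begin{corollary}\label{c:1}
Let $c_0>0$ and let $\Gamma$ be optimal. Then
\begin{equation}\label{dens}
m_1\bigl(\Gamma\cap B(z,r)\bigr)\ge\frac{r}{640\,\sigma}
\qquad\text{for all }z\in\ov{\Gs},\quad 0<r\le\min\{c_0,\,d(z,R_0)\}.
\end{equation}
Moreover $m_1\bigl(\ov{\Gs}\setminus(\Gamma\cup\partial R_0)\bigr)=0$, hence
$\ov{\Gs}$ has finite length.
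\end{corollary}

The plan, which comes from \cite{BC}, is to delete all walls in a small region
$\Delta$ where they are sparse. Such walls take longer to build than the delay
they impose on the fire. The difficulty is one of timing. The time saved by not
building a wall shows up in \eqref{adm} only after the fire has reached that
wall. A trajectory which cuts across an edge of $\Delta$ might therefore arrive
too early somewhere else, before most of the saving is available. In \cite{BC}
this is prevented by taking for $\Delta$ a ``flow box'', whose sides are
straight optimal trajectories. Most of that paper goes into its construction,
which requires detours around infinitely many components, stability results for
the minimum time function, and an integral estimate on the straight portions of
optimal trajectories.

Here $\Delta$ is just a disc, and the fire may cross it in any direction. We show
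that a trajectory arriving by time $s$ is delayed by at most $\vp(s)/(2\sigma)$,
where $\vp(s)$ is the length of the walls in $\Delta$ \emph{touched by the fire
within time $s$}. These are exactly the walls whose deletion has already paid
off, so the timing problem does not arise. To prove the estimate, we construct
a path which avoids the touched walls and meets the others in finitely many
points. Such a path in fact meets no wall at all, since its first point of
contact would lie on a touched wall.

Three further ingredients are borrowed from \cite[Sections~5 and~6]{BC}: the
choice of $\partial\Delta$ by a one-dimensional maximal inequality, the use of a
path which climbs with small slope and then runs horizontally at a height free
of walls, and the idea of spending the saved time on a small circle. The
principle that only touched walls matter underlies \cite{BW1}, and slicing
arguments are a standard tool in the subject \cite{BDL,DLR}. The passage from a
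density bound to essential closedness in Corollary~\ref{c:1} follows De~Giorgi,
Carriero and Leaci \cite{DCL}.

Section~\ref{s:2} selects the discs, and Section~\ref{s:3} constructs paths
across them. In Section~\ref{s:4} we show that deleting the walls in such a disc
preserves admissibility. The theorem and its corollary are proved in
Section~\ref{s:5}.

\section{Discs where the barrier is sparse}
\label{s:2}

The proof of Theorem~\ref{t:1} uses only the following textbook facts; see
\cite[Chapters~2 and~7]{M} and \cite[Chapter~7]{R}.
\begin{itemize}
\item[\textbf{(F1)}] If $f:\R^2\to\R$ has Lipschitz constant $\lambda$, then
$m_1(f(E))\le\lambda\,m_1(E)$ for every $E\subset\R^2$.
\item[\textbf{(F2)}] If $m_1(E)<\infty$, then almost every line parallel to a
given direction meets $E$ in a finite set.
\item[\textbf{(F3)}] (Maximal inequality.) Let $\nu$ be a finite Borel measure on
$\R$, and let $\ve>0$. The points $\rho$ such that
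$\nu(\,]\rho-s,\rho+s[\,)>\ve s$ for some $s>0$ form a set of measure at most
$6\,\nu(\R)/\ve$.
\item[\textbf{(F4)}] (Lebesgue's theorems.) For a finite Borel measure $\mu$ on
$\R^2$, the ratio $\mu(B(z,r))/r^2$ has a finite limit as $r\to0$, for
a.e.~$z$. For any set $E\subset\R^2$, one has $m_2(E\cap B(z,r))/(\pi r^2)\to1$
for a.e.~$z\in E$.
\end{itemize}

From now on $\Gamma$ is a fixed barrier, and
\[
\mu(E)\doteq m_1(\Gamma\cap E),\qquad\qquad\ve\doteq\frac1{40\,\sigma}\,.
\]

\begin{definition}\label{d:sparse}
A closed disc $\Delta=\ov{B(z,\rho)}$ is \textbf{sparse} if
$\Gamma\cap\partial\Delta=\emptyset$ and
\begin{equation}\label{sparse}
\mu\bigl(\Delta\cap B(P,s)\bigr)\le\ve s
\qquad\text{for all }P\in\partial\Delta,\ s>0.
\end{equation}
\end{definition}

Letting $s\downarrow2\rho$ we see that $\mu(\Delta)\le2\ve\rho$. Moreover, each
component of $\Gamma$, being connected, is either contained in the interior of
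$\Delta$ or disjoint from $\Delta$.

\begin{lemma}\label{l:disc}
If $\mu(B(z,2r))\le\ve r/8$, then $\ov{B(z,\rho)}$ is sparse for some
$\rho\in\,]r,2r[\,$. In particular, a.e.~point of $\R^2$ is the center of
arbitrarily small sparse discs.
\end{lemma}

\begin{proof}
Consider the measure $\nu(A)\doteq\mu\bigl(\{x\in B(z,2r)\,;\ |x-z|\in A\}\bigr)$
on $\R$, with total mass $M\le\ve r/8$. By (F1), the radii $\rho<2r$ for which
$\partial B(z,\rho)$ meets $\Gamma$ form a set of measure at most $M$. Since
$M+6M/\ve<r$, by (F3) we can find $\rho\in\,]r,2r[$ outside this set, such that
$\nu(\,]\rho-s,\rho+s[\,)\le\ve s$ for all $s>0$. This implies \eqref{sparse},
because $|P-z|=\rho$ and $|x-P|<s$ give $\bigl||x-z|-\rho\bigr|<s$. The last
assertion follows from (F4).
\end{proof}

\begin{lemma}\label{l:area}
Let $\Delta$ be a sparse disc which is disjoint from $R_0$ and intersects
$R^\Gamma_\infty$. Then
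\[
m_2(\Delta\setminus R^\Gamma_\infty)\le\mu(\Delta)^2.
\]
\end{lemma}

\begin{proof}
The fire reaches $\partial\Delta$ and can travel along it, so
$\partial\Delta\subset R^\Gamma_\infty$. Hence every chord of $\Delta$ which
avoids $\Gamma$ lies in $R^\Gamma_\infty$. Looking at horizontal and vertical
chords, we find that $\Delta\setminus R^\Gamma_\infty$ is contained in the
product of the projections of $\Gamma\cap\Delta$ on the two axes. By (F1), each
projection has measure at most $\mu(\Delta)$.
\end{proof}

\section{Trajectories across a sparse disc}
\label{s:3}

The first lemma allows us to ignore the walls which the fire has not yet touched.

\begin{lemma}\label{l:first}
Consider a path of length $\le s$ which starts in $R_0\setminus\Gamma$. Assume
that it meets $\Gamma$ in at most finitely many points, none of which lies in
$\ov{R^\Gamma(s)}$. Then it avoids $\Gamma$, and so its endpoint lies in
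$R^\Gamma(s)$.
\end{lemma}

\begin{proof}
Otherwise, since finite sets are closed, the path has a first point
$x\in\Gamma$, which is not its starting point. All earlier points belong to
$R^\Gamma(s)$. Hence $x\in\ov{R^\Gamma(s)}$, against the assumption.
\end{proof}

The second lemma shows that any prescribed portion of the walls in a sparse disc
can be avoided, at a cost which depends only on the length of that portion.

\begin{lemma}\label{l:path}
Let $\Delta$ be a sparse disc, and let $P,Q\in\partial\Delta$,
$E\subseteq\Gamma\cap\Delta$ and $\eta>0$ be given. Then $P$ and $Q$ are joined by
a path in $\Delta$ which avoids $E$, meets $\Gamma$ in at most finitely many
points, and has length at most
\begin{equation}\label{len}
|P-Q|+\frac{m_1(E)}{2\sigma}+\eta .
\end{equation}
\end{lemma}

\begin{proof}
The path will climb a staircase from $P$, run parallel to the chord $PQ$, and
descend a second staircase to $Q$.

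\step{1} We may assume $L\doteq|P-Q|>0$. Choose orthonormal coordinates so that
$P=(0,0)$, $Q=(L,0)$, and $\Delta$ has center $(L/2,h)$ with $h\ge0$. Since
$(L/2-h)^2\le L^2/4+h^2$, the disc $\Delta$ contains the closed triangle $\T$ with
vertices $P$, $Q$ and $(L/2,L/2)$.

Define $\theta\in\,]0,\pi/4[$ by $\tan(\theta/2)=1/(4\sigma)$, so that
\begin{equation}\label{theta}
\sin\theta=\frac{8\sigma}{16\sigma^2+1}>16\,\ve .
\end{equation}
We introduce oblique coordinates $a,b$ by writing points as
\[
X(a,b)\doteq(a+b\cos\theta,\ b\sin\theta).
\]
As functions on the plane, $a$ and $b$ both have Lipschitz constant
$1/\sin\theta$.

\step{2} For $k\ge0$, set $r_k\doteq2^{-k}L/4$ and consider the rhombus
$S_k\doteq X([0,r_k]^2)$. It lies in the left half of $\T$, and in $B(P,2r_k)$.
By (F1), \eqref{sparse} and \eqref{theta}, the values taken by $a$ or by $b$ on
$\Gamma\cap S_k$ form a set of measure at most $4\ve r_k/\sin\theta<r_k/4$.
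Choose $p_k\in\,]r_k/4,\,r_k/2[$ outside this set. For $k\ge1$ we then have
$p_k<p_{k-1}<r_k$, and the two segments
\[
X(p_k,p_k)\ \longrightarrow\ X(p_{k-1},p_k)\ \longrightarrow\ X(p_{k-1},p_{k-1})
\]
avoid $\Gamma$. Indeed, the first lies in $S_k\cap\{b=p_k\}$ and the second in
$S_{k-1}\cap\{a=p_{k-1}\}$.

Together with their limit point $P\notin\Gamma$, these segments form a staircase
which avoids $\Gamma$ and rises from $P$ to the height $p_0\sin\theta>\ve L$. Its
length from $P$ up to any of its points $X(a,b)$ is $a+b$. If this point has
height $y=b\sin\theta$, the length exceeds the horizontal displacement by
\begin{equation}\label{excess}
b(1-\cos\theta)=y\tan\frac\theta2=\frac{y}{4\sigma}\,.
\end{equation}
The symmetric construction gives a staircase starting at $Q$, in the right half
of $\T$. Let $H>\ve L$ be a height reached by both.

\step{3} Set $m\doteq m_1(E\cap\T)$. Since
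$\T\setminus\{Q\}\subset\Delta\cap B(P,L)$, by \eqref{sparse} we have
$m\le\ve L<H$. By (F1), the heights of the points of $E\cap\T$ form a set of
measure at most $m$. Using also (F2), we can thus choose
\[
0<y<\min\{H,\,m+\eta\}
\]
so that the horizontal line at height $y$ misses $E\cap\T$ and meets $\Gamma$ in
a finite set. Follow the first staircase up to this line, move along the line to
the second staircase, and descend to $Q$. This path stays in $\T$, avoids $E$, and
meets $\Gamma$ in a finite set. By \eqref{excess} its length is $L+y/(2\sigma)$,
which gives \eqref{len}.
\end{proof}

\section{Removing the walls inside a sparse disc}
\label{s:4}

Let $\Delta$ be a sparse disc, disjoint from $R_0$. We define
\begin{equation}\label{defs}
\Gd\doteq\Gamma\setminus\Delta,\qquad
\vp(t)\doteq\mu\bigl(\Delta\cap\ov{R^\Gamma(t)}\bigr),\qquad
t_0\doteq\inf\bigl\{t\,;\ R^\Gamma(t)\cap\partial\Delta\neq\emptyset\bigr\},
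\end{equation}
with $\inf\emptyset=+\infty$. The set $\Gd$ is a union of components of $\Gamma$,
hence a barrier. The function $\vp$ is nondecreasing and bounded by $\mu(\Delta)$.

\begin{lemma}\label{l:remove}
If $\Gamma$ is admissible, the following holds.
\begin{itemize}
\item[(i)] Every path from $R_0$ to $\Delta$ which avoids $\Gd$ has length at
least $t_0$.
\item[(ii)] $R^\Gd_\infty\subseteq R^\Gamma_\infty\cup\Delta$. If
$\Delta\cap R^\Gamma_\infty=\emptyset$, then $R^\Gd_\infty=R^\Gamma_\infty$.
\item[(iii)] The barrier $\Gd$ is admissible. More precisely,
\begin{equation}\label{slack}
m_1\bigl(\Gd\cap\ov{R^\Gd(t)}\bigr)\le\sigma t-\frac{\vp(t)}2
\qquad\text{for all }t\ge0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{1.} A path as in (i) avoids $\Gamma$ up to and including its first point
on $\partial\Delta$. This proves (i).

\step{2} We claim that, for all $s,t\ge0$,
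\begin{equation}\label{delay}
s>t+\frac{\vp(s)}{2\sigma}\qquad\Longrightarrow\qquad
R^\Gd(t)\setminus\Delta\subseteq R^\Gamma(s).
\end{equation}
Take a path of length $\le t$ which joins $R_0$ to a point $x\notin\Delta$ and
avoids $\Gd$. If it avoids $\Delta$, then it avoids $\Gamma$ and we are done.
Otherwise, let $P,Q\in\partial\Delta$ be its first and last points in $\Delta$.
The portions before $P$ and after $Q$ avoid $\Gamma$. The portion in between has
length at least $|P-Q|$. We replace it with the path given by
Lemma~\ref{l:path}, choosing
\[
E=\Gamma\cap\Delta\cap\ov{R^\Gamma(s)},\qquad\qquad
\eta=s-t-\frac{\vp(s)}{2\sigma}\,.
\]
Since $m_1(E)=\vp(s)$, the new path from $R_0$ to $x$ has length at most $s$. It
meets $\Gamma$ in at most finitely many points, none of them in
$\ov{R^\Gamma(s)}$. Lemma~\ref{l:first} now gives $x\in R^\Gamma(s)$, proving
\eqref{delay}.

Taking $s$ large, we obtain the inclusion in (ii). If
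$\Delta\cap R^\Gamma_\infty=\emptyset$, then $t_0=+\infty$, and (i) shows that
$R^\Gd_\infty$ is disjoint from $\Delta$ as well. This proves (ii).

\step{3} Fix $t\ge0$ and let
\[
s^*\doteq\sup\Bigl\{s\ge0\,;\ s\le t+\frac{\vp(s)}{2\sigma}\Bigr\}.
\]
Since $\vp$ is bounded and nondecreasing, $s^*$ is finite and
\begin{equation}\label{sstar}
t\le s^*\le t+\frac{\vp(s^*)}{2\sigma}\,.
\end{equation}
The inclusion in \eqref{delay} holds for every $s>s^*$. As $\Gd$ lies outside the
closed set $\Delta$, it yields
$\Gd\cap\ov{R^\Gd(t)}\subseteq\Gd\cap\ov{R^\Gamma(s)}$. Therefore, by
\eqref{adm},
\[
m_1\bigl(\Gd\cap\ov{R^\Gd(t)}\bigr)
\le m_1\bigl(\Gamma\cap\ov{R^\Gamma(s)}\bigr)-\vp(s)\le\sigma s-\vp(s^*).
\]
Letting $s\downarrow s^*$ and using \eqref{sstar}, we bound the left hand side by
$\sigma t-\vp(s^*)/2\le\sigma t-\vp(t)/2$.
\end{proof}

\section{Proof of Theorem~\ref{t:1}}
\label{s:5}

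Let $\Gamma$ be optimal. If $\Gs$ were dense in an open set, we could lower the
cost by replacing all the walls in a sparse disc with one small circle around its
center. The details are given in four steps.

\step{1} We first note that
\begin{equation}\label{pos}
\mu(U)>0\qquad\text{for every open set $U$ which intersects $\Gs$.}
\end{equation}
Indeed, let $x\in U\cap\Gamma_i$, where the connected set $\Gamma_i$ is not a
single point. For $r>0$ small, the distance from $x$ maps $\Gamma_i\cap B(x,r)$
onto $[0,r[\,$. Hence $\mu(U)\ge r$, by (F1). On the other hand,
$R^\Gamma(0)=R_0\setminus\Gamma$ is dense in $R_0$, so \eqref{adm} gives
$\mu(R_0)=0$. Thus $\Gs\cap R_0=\emptyset$.

Assume now, by contradiction, that $\Gs$ is dense in a nonempty open set
$\Omega$. Then $\Omega\cap R_0=\emptyset$, and $\mu(U)>0$ for every nonempty open
set $U\subseteq\Omega$.

\step{2} We claim that almost all of $\Omega$ is burned:
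\begin{equation}\label{null}
m_2(\Omega\setminus R^\Gamma_\infty)=0.
\end{equation}
Suppose that some sparse disc $\Delta\subset\Omega$ is disjoint from
$R^\Gamma_\infty$. If $c_0>0$, then by Lemma~\ref{l:remove} the barrier $\Gd$ is
admissible and has cost $\J(\Gamma)-c_0\,\mu(\Delta)<\J(\Gamma)$, which is
impossible. If $c_0=0$, every component which meets $\Delta$ lies in the interior
of $\Delta$ and is therefore idle, contrary to the density of $\Gs$.

Hence Lemma~\ref{l:area} applies to every sparse disc $\Delta\subset\Omega$.
Calling $\rho$ its radius, we get
\[
m_2(\Delta\setminus R^\Gamma_\infty)\le(2\ve\rho)^2<\frac{\pi\rho^2}{2}\,.
\]
By Lemma~\ref{l:disc}, the set $\Omega\setminus R^\Gamma_\infty$ thus fails to
have density one at a.e.~point of $\Omega$. In view of (F4), this proves
\eqref{null}.

\step{3} Fix a sparse disc $\Delta=\ov{B(z,\rho)}\subset\Omega$, and let
$\Gd,\vp,t_0$ be as in \eqref{defs}. By the previous step, $t_0$ is finite. We
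show that the fire touches a positive length of wall in $\Delta$ well before it
can reach the center:
\begin{equation}\label{early}
\vp(t_1)>0,\qquad\text{where}\quad t_1\doteq t_0+\frac\rho2\,.
\end{equation}
Choose $P\in\partial\Delta\cap R^\Gamma(t_0+\rho/6)$, and let
$A\subset\partial\Delta$ be the open arc of length $\rho/3$ centered at $P$. Since
$A$ is disjoint from $\Gamma$, we have $A\subset R^\Gamma(t_0+\rho/3)$. The
segments of length $\rho/6$ issuing from $A$ in the direction $z-P$ sweep out a
nonempty open set
\[
U\doteq\bigl\{x+\lambda(z-P)\,;\ x\in A,\ 0<\lambda<1/6\bigr\}\subset\Delta .
\]
Suppose that $\vp(t_1)=0$. By (F1) and (F2), almost every line parallel to $z-P$
misses $\Gamma\cap\Delta\cap\ov{R^\Gamma(t_1)}$ and meets $\Gamma$ in a finite
set. Applying Lemma~\ref{l:first} to a path which goes from $R_0$ to $A$ and then
follows such a line, we see that all points of $U$ on this line belong to
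$R^\Gamma(t_1)$. Hence $U\subseteq\ov{R^\Gamma(t_1)}$, and
$\vp(t_1)\ge\mu(U)>0$. This contradiction proves \eqref{early}.

\step{4} Let $D\doteq B(z,\delta)$, where $2\pi\delta=\vp(t_1)/2$. Since
$0<\vp(t_1)\le2\ve\rho$, we have $0<\delta<\rho/2$. Consider the barrier
\[
\Gamma^*\doteq\Gd\cup\partial D,
\]
which satisfies $R^{\Gamma^*}(t)\subseteq R^\Gd(t)$ for all $t$.

For $t\le t_1$, by Lemma~\ref{l:remove}(i) the set $R^\Gd(t)$ is disjoint from
$B(z,\rho/2)$, so its closure does not meet $\partial D$. For $t>t_1$, the added
length is $m_1(\partial D)=\vp(t_1)/2\le\vp(t)/2$. In both cases \eqref{slack}
gives $m_1\bigl(\Gamma^*\cap\ov{R^{\Gamma^*}(t)}\bigr)\le\sigma t$. Thus
$\Gamma^*$ is admissible. Its length is
\[
m_1(\Gamma^*)=m_1(\Gamma)-\mu(\Delta)+\frac{\vp(t_1)}2\le m_1(\Gamma).
\]
The fire can no longer enter $D$, so Lemma~\ref{l:remove}(ii) gives
$R^{\Gamma^*}_\infty\subseteq(R^\Gamma_\infty\cup\Delta)\setminus D$. By
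\eqref{null},
\[
m_2(R^{\Gamma^*}_\infty)\le m_2(R^\Gamma_\infty)-\pi\delta^2 .
\]
Since $\J(\Gamma)$ is finite, we conclude that $\J(\Gamma^*)<\J(\Gamma)$,
whatever the value of $c_0\ge0$. This is impossible, and Theorem~\ref{t:1} is
proved. \qed

\begin{proof}[Proof of Corollary~\ref{c:1}]
If \eqref{dens} fails, then $\mu(B(z,r))<\ve r/16$. Lemma~\ref{l:disc}, applied
with $r/2$ in place of $r$, gives a sparse disc $\Delta\subset B(z,r)$ centered at
$z$. This disc is disjoint from $R_0$. Moreover $0<\mu(\Delta)<c_0$, by
\eqref{pos} and because $r\le c_0$. By Lemmas~\ref{l:area} and~\ref{l:remove},
whether or not $\Delta$ meets $R^\Gamma_\infty$, the admissible barrier $\Gd$
satisfies
\[
\J(\Gd)\le\J(\Gamma)+\mu(\Delta)^2-c_0\,\mu(\Delta)<\J(\Gamma).
\]
This contradiction proves \eqref{dens}.

Since $\Gamma$ is a Borel set of finite length, one has $\mu(B(z,r))/r\to0$ as
$r\to0$ for $m_1$-a.e.~$z\notin\Gamma$; see \cite[Theorem~6.2]{M}. By
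\eqref{dens}, the set $\ov{\Gs}\setminus(\Gamma\cup\ov{R_0})$ is therefore
$m_1$-negligible. To conclude, recall that $\ov{\Gs}\cap R_0=\emptyset$ by
step~\textbf{1}, while $m_1(\partial R_0)<\infty$ by \textbf{(A1)}.
\end{proof}

\end{document}
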